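\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{A Short Proof of the Classification of Singularities for an Electrostatic--Elastic Membrane under Pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider nonnegative solutions of $\Delta u=\lambda|x|^\alpha u^{-2}+P$ in the unit disk which vanish at the origin. Guo, Zhang and Zhou showed that, under an integral condition, $r^{-(2+\alpha)/3}u(r,\cdot)$ tends to a single angular profile at a logarithmic rate, and they listed the possible profiles. We give a short, elementary proof of this classification. One explicit formula for the solutions of the angular equation yields both the list of profiles and a one-sided quadratic energy inequality, which replaces the \L ojasiewicz--Simon theory. The proof also improves the logarithmic rate to a power of $r$, for every admissible $\alpha$ and every profile.
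\end{abstract}

\section{Introduction}

This note concerns the behavior at the origin of solutions of
\begin{equation}\label{eqn}
\Delta u=\frac{\lambda|x|^\alpha}{u^2}+P\quad\text{in } B_1(0)\subset\R^2,\qquad u\ge0,\quad u(0)=0,
\end{equation}
where
\begin{equation}\label{range}
\lambda>0,\qquad P\ge0,\qquad \alpha>-2,\qquad\text{and}\quad \alpha<4\ \text{ if } P>0 .
\end{equation}
In the model of Beckham and Pelesko \cite{BP}, $u$ is the gap between a membrane and a plate, $\lambda$ measures the voltage, and $P$ is a pressure. The origin is a point of contact. By a solution we mean a continuous function $u\ge0$ with $u(0)=0$ such that, in $B_1(0)\setminus\{0\}$, $u^{-2}$ is locally integrable and the equation holds in distributions. This includes positive classical solutions in the punctured disk.

Our purpose is to simplify the proof of the main result of Guo, Zhang and Zhou \cite{GZZ}, the classification of singularities given in their Theorems 1.2 and 1.3 and Corollary 1.4. Following \cite{CMV,GZZ}, put
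\[
A=\frac{2+\alpha}{3},\qquad t=-\ln r,\qquad v(t,\theta)=r^{-A}u(r,\theta),
\]
where $(r,\theta)$ are polar coordinates. Let $b=2-A$ if $P>0$ and $b=1$ if $P=0$, so that $b>0$. Then \eqref{eqn} becomes
\begin{equation}\label{cyl}
v_{tt}-2Av_t+F(v)=Pe^{-bt},\qquad\text{where}\quad F(\varphi):=\varphi_{\theta\theta}+A^2\varphi-\frac{\lambda}{\varphi^2}.
\end{equation}
The candidates for a limit of $v$ form the set
\[
\mathfrak S=\{w\in C^2(S^1):\ w>0,\ F(w)=0\},
\]
which contains the constant $m=(\lambda/A^2)^{1/3}$. Write $J$ for the set of integers in $(\sqrt3A,2A)$.

\begin{thm}\label{thm1}
The connected components of $\mathfrak S$ are $\{m\}$ and the sets $\{w_j(\cdot+a):a\in S^1\}$, one for each $j\in J$. Here $w_j$ has least period $2\pi/j$ and attains its minimum at $0$. In particular, $\mathfrak S=\{m\}$ if and only if
\[
\alpha\in\mathcal A_0:=\Big(-2,-\frac12\Big]\cup\bigcup_{k=1}^{6}\Big[k\sqrt3-2,\ \frac{3k-1}{2}\Big].
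\]
\end{thm}

The principal assertion is that $v$ selects one element of $\mathfrak S$. Below, $B_\rho(z)$ denotes a disk in the cylinder $\R\times S^1$.

\begin{thm}\label{thm2}
Assume \eqref{range}, and let $u$ be a solution of \eqref{eqn}. Suppose that, for some $\beta\in(0,1]$, $C_\beta>0$ and $t^0\in\R$,
\begin{equation}\label{hyp}
\int_{B_\rho(z)}\frac1v\le C_\beta\,\rho^{\frac43+\beta}\qquad\text{for all } 0<\rho\le1,\ \ z\in[t^0,\infty)\times S^1 .
\end{equation}
Then there are $w\in\mathfrak S$ and $C,\delta>0$ such that
\begin{equation}\label{rate}
\big\|r^{-A}u(r,\cdot)-w\big\|_{C^2(S^1)}\le Cr^{\delta}\qquad\text{for all small } r>0.
\end{equation}
\end{thm}

The two theorems together give the classification.

\begin{cor}
Under the assumptions of Theorem \ref{thm2}, the limit of $r^{-A}u(r,\cdot)$ in $C^2(S^1)$ is either $m$ (an isotropic singularity) or $w_j(\cdot+a)$ with $j\in J$ and $a\in S^1$ (an anisotropic singularity). For $\alpha\in\mathcal A_0$ only the first case occurs.
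\end{cor}

Some comments on the statements are in order. Theorem \ref{thm2} has the hypotheses of \cite[Theorem 1.3]{GZZ}, where the bound obtained is $C(1-\ln r)^{-\vartheta/(7(1-2\vartheta))}$ for some $\vartheta\in(0,\frac12)$. Estimate \eqref{rate} implies that bound for every such $\vartheta$. A power rate appears in \cite[Lemma 4.1]{GZZ} when $w=m$ and $\sqrt3A$ is not an integer, and it is a hypothesis in the expansions of Y.~Li and Zhang \cite{YLZ}. We do not revisit the existence theory or the second-order asymptotics of \cite{GZZ}.

The proof in \cite{GZZ}, and its extension to other powers by Q.~Li and Zhang \cite{QLZ}, rest on two substantial tools. The first is Andrews' monotonicity theorem for the period function \cite{An} (see also \cite{Ro}). The second is a \L ojasiewicz--Simon inequality, derived by Lyapunov--Schmidt reduction from \L ojasiewicz's theorem on analytic functions. It is applied through a perturbed Lyapunov functional, a covering of the $\omega$-limit set, an integrability lemma and interpolation.

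We need none of these. The classical cosine substitution writes the period as an integral of a concave function, and monotonicity follows at once. Comparing an arbitrary function $\varphi$ with the solution of $F=0$ having the same initial data then bounds its excess energy \emph{from above} by $C\|F(\varphi)\|_{L^2}^2$. With this bound, the plain energy identity gives geometric decay. The only outside results used are textbook ones: Gronwall's inequality, the mean value formula and interior elliptic estimates. The Hardy--Littlewood maximal theorem enters only if $u$ is not already known to be positive off the origin.

Several ideas are borrowed. The energy identity on the cylinder is used as in \cite{CMV,GZZ}. Deducing convergence from a gradient inequality is Simon's method \cite{Si}, and it is well known that a quadratic inequality gives an exponential rate \cite{HJ}. That the sign of the energy in a degenerate direction governs slow convergence is known from Adams and Simon \cite{AS} and Choi and Hung \cite{CH}. Appendix A uses a doubling argument in the spirit of \cite{PQS} and Hedberg's device of choosing a radius pointwise \cite{He}.

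Section 2 contains the proofs of Theorems \ref{thm1} and \ref{thm2}. Two lemmas stated there, the pointwise bounds and the energy inequality, are proved in Appendices A and B.

\section{Classification of Singularities}

Throughout, $\|\cdot\|$ is the norm of $L^2(S^1)$, and $C$ may change from line to line. Set
\[
W(y)=\frac{A^2}{2}y^2+\frac\lambda y,\qquad E(\varphi)=\int_{S^1}\Big(\frac12\varphi_\theta^2-W(\varphi)\Big)d\theta .
\]
Thus $F(\varphi)=\varphi_{\theta\theta}+W'(\varphi)$, and $-F$ is the $L^2$ gradient of $E$. Condition \eqref{hyp} is needed only for the following lemma, proved in Appendix A.

\begin{lem}\label{bounds}
Under the assumptions of Theorem \ref{thm2}, there are $K>1$ and $t_0>0$ such that $v$ is smooth and $K^{-1}\le v\le K$ on $[t_0,\infty)\times S^1$.
\end{lem}

\subsection{The set $\mathfrak S$}

We solve $F(y)=0$ on the whole line in parametric form. For $-1<\eps<1$, let
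\[
h(x)=\sqrt{\frac{1+x}{3+x}},\qquad s(\eps)=m(1-\eps^2)^{-1/3},
\]
and define $\psi_\eps$ and $y_\eps$ on $\R$ by
\begin{equation}\label{param}
A\theta=\int_0^{\psi_\eps(\theta)}h(\eps\cos\xi)\,d\xi,\qquad
y_\eps(\theta)=s(\eps)\big(1+\eps\cos\psi_\eps(\theta)\big).
\end{equation}
Both are smooth in $(\eps,\theta)$. The function $\psi_\eps$ is odd and strictly increasing, and
\begin{equation}\label{L}
\psi_\eps\big(jL(\eps)\big)=j\pi\quad(j\in\mathbb Z),\qquad\text{where}\quad L(\eps)=\frac1A\int_0^\pi h(\eps\cos\xi)\,d\xi .
\end{equation}
Hence $y_\eps$ is even and positive, and its least period is $2L(\eps)$ when $\eps\neq0$.

\begin{lem}\label{ode}
\begin{enumerate}
\item $F(y_\eps)=0$, and $\eps\mapsto y_\eps(0)$ is a homeomorphism of $(-1,1)$ onto $(0,\infty)$.
\item $L$ is even, $L'<0$ on $(0,1)$, $L(0)=\frac{\pi}{\sqrt3A}$, and $L(1^-)=\frac{\pi}{2A}$.
\end{enumerate}
\end{lem}

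\begin{proof}
(1) Clearly $y_0=m$ is a solution. For $\eps\ne0$, write $x=\eps\cos\psi_\eps$ and $s=s(\eps)$. Then
\begin{equation}\label{yprime}
y_\eps'=-\frac{As}{h(x)}\,\eps\sin\psi_\eps .
\end{equation}
Since $\lambda=A^2s^3(1-\eps^2)$, we get
\[
(y_\eps')^2+2W(y_\eps)=A^2s^2\,\frac{(\eps^2-x^2)(3+x)+(1+x)^3+2(1-\eps^2)}{1+x}=A^2s^2(3+\eps^2).
\]
Differentiation gives $y_\eps'F(y_\eps)=0$. The zeros of $y_\eps'$ are isolated, so $F(y_\eps)=0$. Finally, $y_\eps(0)=m(1+\eps)^{2/3}(1-\eps)^{-1/3}$ increases strictly from $0$ to $\infty$.

(2) The substitution $\xi\mapsto\pi-\xi$ shows that $L$ is even. From $2hh''\le(h^2)''=-4(3+x)^{-3}$ we have $h''<0$ on $(-1,1)$. Therefore $L''<0$, and so $L'<0$ on $(0,1)$. The value $L(0)$ is immediate, and
\[
AL(1^-)=\int_0^\pi\frac{\cos(\xi/2)}{\sqrt{2-\sin^2(\xi/2)}}\,d\xi=2\arcsin\frac1{\sqrt2}=\frac\pi2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
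By Lemma \ref{ode}(2), for a positive integer $j$ the equation $L(\eps)=\pi/j$ has a root $\eps_j\in(0,1)$ exactly when $j\in J$, and this root is unique. Put $w_j=y_{-\eps_j}\in\mathfrak S$.

Conversely, rotate a given $w\in\mathfrak S$ so that its minimum is at $0$. By Lemma \ref{ode}(1) and uniqueness for the initial value problem, $w=y_\eps$ with $\eps\le0$. Since $w$ is $2\pi$-periodic, either $\eps=0$ or $\eps=-\eps_j$ for some $j\in J$. The sets listed in the theorem are finitely many, disjoint, compact and connected, so they are the components.

Lastly, $J$ is empty exactly when $A\le\frac12$ or $\frac{k}{\sqrt3}\le A\le\frac{k+1}2$ for some integer $k\ge1$. The latter forces $k\le6$. As $\alpha=3A-2$, this is the condition $\alpha\in\mathcal A_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

The next inequality is derived from \eqref{param} in Appendix B. Its conclusion carries no absolute value, and this is what permits the exponent $2$ for all $A$.

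\begin{lem}\label{grad}
Given $K>1$ and $c\in\R$, there are $\sigma,C>0$ with the following property. If $\varphi\in C^2(S^1)$, $K^{-1}\le\varphi\le K$ and $\|F(\varphi)\|+|E(\varphi)-c|\le\sigma$, then
\[
E(\varphi)-c\le C\|F(\varphi)\|^2 .
\]
\end{lem}

Since $r=e^{-t}$, Theorem \ref{thm2} follows from Lemma \ref{bounds} and the next proposition.

\begin{prop}\label{conv}
Let $v$ be a smooth solution of \eqref{cyl} on $[t_0,\infty)\times S^1$ with $K^{-1}\le v\le K$. Then there are $w\in\mathfrak S$ and $C,\delta>0$ such that $\|v(t,\cdot)-w\|_{C^2(S^1)}\le Ce^{-\delta t}$ for large $t$.
\end{prop}

\begin{proof}
All statements below are for large $t$. By interior elliptic estimates, each derivative of $v$ is bounded.

\smallskip
\textbf{Step 1: The energy identity.} The function $H(t)=E(v)-\frac12\|v_t\|^2$ is bounded, and \eqref{cyl} gives
\begin{equation}\label{energy}
H'(t)=-\int_{S^1}\big(F(v)+v_{tt}\big)v_t\,d\theta=-2A\|v_t\|^2+O(e^{-bt}).
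\end{equation}
Hence $\|v_t\|^2$ is integrable at infinity, and $H$ has a limit $c$. Define
\[
G(t)=\int_t^\infty\big(\|v_t(\tau,\cdot)\|^2+e^{-b\tau}\big)d\tau,\qquad g(t)=\big(G(t-1)-G(t+1)\big)^{1/2}.
\]
Then $g(t)\to0$ and $e^{-bt}\le g(t)^2$.

\smallskip
\textbf{Step 2: A linear estimate.} The function $q=v_t$ solves
\[
q_{tt}+q_{\theta\theta}-2Aq_t+W''(v)q=-bPe^{-bt},
\]
an elliptic equation whose coefficients are bounded in $C^1$. Apply the local $L^2$--$L^\infty$ estimate and the interior Schauder estimate \cite[Theorems 8.17 and 6.2]{GT} on $Q=(t-1,t+1)\times S^1$. They bound the $C^2$ norm of $q$ on $[t-\frac12,t+\frac12]\times S^1$ by $C(\|q\|_{L^2(Q)}+e^{-bt})\le Cg(t)$. Since $F(v)=Pe^{-bt}+2Aq-q_t$, it follows that
\begin{equation}\label{lin}
\|v_t(t,\cdot)\|_{C^2(S^1)}+\|F(v(t,\cdot))\|\le Cg(t).
\end{equation}

\smallskip
\textbf{Step 3: Geometric decay.} By \eqref{lin}, $\|F(v)\|\to0$ and $E(v)\to c$. So Lemma \ref{grad} applies, and
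\[
H(t)-c\le E(v(t,\cdot))-c\le Cg(t)^2 .
\]
Integrating \eqref{energy} over $(t,\infty)$, we obtain
\[
G(t+1)\le G(t)\le\frac{H(t)-c}{2A}+Ce^{-bt}\le C_1\big(G(t-1)-G(t+1)\big).
\]
Thus $G(t+1)\le\frac{C_1}{1+C_1}G(t-1)$, and so $G(t)\le Ce^{-2\delta t}$ for some $\delta>0$. Now \eqref{lin} gives $\|v_t\|_{C^2(S^1)}\le Ce^{-\delta t}$. Integrating in $t$, we see that $v(t,\cdot)$ converges in $C^2(S^1)$, at the stated rate, to some $w\ge K^{-1}$. By \eqref{lin}, $F(w)=0$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{bounds}}

Condition \eqref{hyp} survives if we decrease $\beta$ or increase $t^0$. We may therefore assume $\gamma:=\frac23-\beta>0$ and $t^0\ge2$. Let $f=1+v^{-2}$, and let $f_\tau(z)$ be the mean of $f$ over $B_\tau(z)$.

Fix $z=(t_1,\theta_1)$ with $t_1\ge t^0$. On $B_1(z)$ the function $U=e^{-A(t-t_1)}v$ is comparable to $v$, and by \eqref{cyl},
\[
0\le U_{tt}+U_{\theta\theta}=e^{-A(t-t_1)}\big(\lambda v^{-2}+Pe^{-bt}\big)\le Cf .
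\]
The mean value formula for subharmonic functions says that the mean of $U$ over $\partial B_\rho(z)$ is $U(z)+\int_0^\rho\frac{1}{2\pi\tau}\big(\int_{B_\tau(z)}\Delta U\big)d\tau$. This is at least the mean of $U$ over $B_\rho(z)$. On the other hand, by \eqref{hyp} and the Cauchy--Schwarz inequality, the mean of $v$ over $B_\rho(z)$ is at least $\pi\rho^\gamma/C_\beta$. Consequently,
\begin{equation}\label{mean}
\rho^\gamma\le C_0\Big(v(z)+\int_0^\rho\tau f_\tau(z)\,d\tau\Big)\qquad(0<\rho\le1),
\end{equation}
with $C_0$ independent of $z$ and $\rho$.

In Steps 1 and 2 we suppose that $v$ is positive, and hence smooth, on $\{t\ge T\}$ for some $T\ge t^0$. This is the setting of the proof in \cite{GZZ}. Step 3 shows that it is automatic.

\smallskip
\textbf{Step 1: The lower bound.} Let $z\in\{t\ge T\}$ and $a=v(z)\le1$. If $v\ge a/2$ on $B_\rho(z)$ with $\rho=a^{3/2}$, then $f\le5a^{-2}$ there, and \eqref{mean} gives $a^{1-3\beta/2}\le4C_0a$. This is false for all $a\le a_0$ if $a_0\in(0,\frac12]$ is small enough. So whenever $v(z)\le a_0$, there is a point $z'$ with
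\[
|z'-z|\le v(z)^{3/2},\qquad v(z')<\tfrac12v(z).
\]
Suppose that $v\le a_0$ at some point with $t\ge T+1$, and iterate from that point. The steps have total length at most $2a_0^{3/2}<1$. The points therefore stay in $\{t\ge T\}$ and converge to a zero of $v$, a contradiction. Hence $v>a_0$ for $t\ge T+1$.

\smallskip
\textbf{Step 2: The upper bound.} By Step 1 and \eqref{range}, $0\le\Delta u\le Cr^{A-2}$ for small $r>0$. The mean $\bar u(r)$ of $u$ over $\{|x|=r\}$ thus satisfies $0\le(r\bar u')'\le Cr^{A-1}$. So $r\bar u'$ has a finite limit at $r=0$, and this limit is zero because $\bar u$ is bounded. Integrating twice and using $u(0)=0$, we find $\bar u(r)\le Cr^A$. As $u$ is nonnegative and subharmonic off the origin, for small $x\ne0$ we have
\[
u(x)\le\frac{4}{\pi|x|^2}\int_{|x'-x|<|x|/2}u\,dx'\le\frac{4}{\pi|x|^2}\int_{|x'|<2|x|}u\,dx'\le C|x|^A .
\]

\smallskip
\textbf{Step 3: Positivity of distributional solutions.} Let $Mf=\sup_{0<\tau\le1}f_\tau$, so that $Mf\ge1$. At a point where $0<2C_0v(z)\le1$, take $\rho^\gamma=2C_0v(z)$ in \eqref{mean}. This gives $\rho^{\gamma-2}\le C_0Mf(z)$. Since $v>0$ almost everywhere, we conclude that
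\[
f^{\nu}\le C\,Mf\quad\text{a.e. in }\{t\ge t^0\},\qquad\text{where}\quad \nu=\frac1\gamma-\frac12>1 .
\]
As $f\in L^1_{\rm loc}$, the weak $(1,1)$ bound for $M$ gives $f\in L^p_{\rm loc}(\{t>t^0\})$ for $1<p<\nu$. For any $p>1$ and $T\ge t^0$, the $L^p$ bound for $M$ improves $f\in L^p_{\rm loc}(\{t>T\})$ to $f\in L^{p\nu}_{\rm loc}(\{t>T+1\})$. After finitely many steps, $f\in L^2_{\rm loc}$ for large $t$. There $f_\tau(z)\le C_z/\tau$, and \eqref{mean} becomes $\rho^\gamma\le C_0(v(z)+C_z\rho)$. Since $\gamma<1$, a small $\rho$ shows that $v(z)>0$. \qed

\section{Proof of Lemma \ref{grad}}

Since $y_\eps$ is even, its restriction to $[-\pi,\pi]$ is a continuous function on $S^1$, possibly with a corner at $\pi$. We measure its corner and its energy by
\[
D(\eps)=y_\eps'(\pi),\qquad \cE(\eps)=\int_{-\pi}^{\pi}\Big(\frac12(y_\eps')^2-W(y_\eps)\Big)d\theta .
\]
Differentiating in $\eps$, integrating by parts and using $F(y_\eps)=0$, we get
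\begin{equation}\label{dE}
\cE'(\eps)=2D(\eps)\,\partial_\eps y_\eps(\pi).
\end{equation}

\smallskip
\textbf{Step 1: The inequality along the family $y_\eps$.} We claim that $D$ has finitely many zeros, and that each zero $\eps_*$ has an open neighborhood on which
\begin{equation}\label{oneD}
\cE(\eps)-\cE(\eps_*)\le CD(\eps)^2 .
\end{equation}
At a simple zero this is clear, because \eqref{dE} gives $|\cE(\eps)-\cE(\eps_*)|\le C|\eps-\eps_*|^2\le CD(\eps)^2$.

Put $\Psi(\eps)=\psi_\eps(\pi)>0$. By \eqref{yprime}, $D(\eps)$ equals $-\eps\sin\Psi(\eps)$ times a smooth positive function. By \eqref{L}, its zeros are $0$ and $\pm\eps_j$ for $j\in J$. At $\eps_*=\pm\eps_j$ we have $\Psi(\eps_*)=j\pi$, and differentiating $A\pi=\int_0^{\Psi(\eps)}h(\eps\cos\xi)\,d\xi$ gives
\[
h(\eps_*\cos j\pi)\,\Psi'(\eps_*)=-jAL'(\eps_*)\ne0 .
\]
These zeros are therefore simple. Since $\Psi(0)=\sqrt3A\pi$, the zero $\eps_*=0$ is also simple, unless $\sqrt3A$ is an integer $k$.

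In that remaining case, $kL(\eps)<kL(0)=\pi$ for $\eps\neq0$, so $\Psi(\eps)>k\pi$ by \eqref{L}. For small $\eps\ne0$, then, $\sin\Psi(\eps)$ has the sign of $(-1)^k$. So does $\partial_\eps y_\eps(\pi)$, whose value at $\eps=0$ is $(-1)^km$ by \eqref{param}. By \eqref{dE}, $\cE'(\eps)$ has the sign of $-\eps$. Thus $\cE$ has a local maximum at $0$, and \eqref{oneD} holds because its left side is nonpositive.

\smallskip
\textbf{Step 2: Comparison of $\varphi$ with the family.} Let $\varphi\in C^2(S^1)$ with $K^{-1}\le\varphi\le K$. After a rotation, $\varphi'(0)=0$. By Lemma \ref{ode}(1), $\varphi(0)=y_\eps(0)$ for some $\eps$ in a compact interval $I\subset(-1,1)$ that does not depend on $\varphi$. The values of $\varphi$ and $y_\eps$ then lie in a fixed compact subinterval of $(0,\infty)$, on which $W''$ is bounded.

On $[-\pi,\pi]$, the difference $\eta=y_\eps-\varphi$ satisfies $\eta(0)=\eta'(0)=0$ and $|\eta''|\le C|\eta|+|F(\varphi)|$. By Gronwall's inequality,
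\[
\|\eta\|_{C^1[-\pi,\pi]}\le C\|F(\varphi)\| .
\]
Because $y_\eps$ is even and $\varphi$ is periodic, we have $\eta'(\pi)-\eta'(-\pi)=2D(\eps)$ and $\eta(\pi)=\eta(-\pi)$. By the second identity, the boundary terms cancel when $\varphi'\eta'$ is integrated by parts. Taylor's formula therefore gives
\[
\cE(\eps)-E(\varphi)=-\int_{-\pi}^\pi F(\varphi)\,\eta\,d\theta+O\big(\|\eta\|_{C^1[-\pi,\pi]}^2\big).
\]
Altogether,
\begin{equation}\label{compare}
|D(\eps)|\le C\|F(\varphi)\|,\qquad|\cE(\eps)-E(\varphi)|\le C\|F(\varphi)\|^2 .
\end{equation}

\smallskip
\textbf{Step 3: Conclusion.} Let $N$ be the union of the neighborhoods from Step 1 over the zeros $\eps_*$ with $\cE(\eps_*)=c$. The continuous function $|D|+|\cE-c|$ does not vanish on the compact set $I\setminus N$, so it has a positive lower bound there. If $\|F(\varphi)\|+|E(\varphi)-c|\le\sigma\le1$, then \eqref{compare} gives $|D(\eps)|+|\cE(\eps)-c|\le C\sigma$. For small $\sigma$ this forces $\eps\in N$, and \eqref{oneD} and \eqref{compare} yield
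\[
E(\varphi)-c\le|E(\varphi)-\cE(\eps)|+CD(\eps)^2\le C\|F(\varphi)\|^2 .
\]
The lemma is proved. \qed

\end{document}
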